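\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\M{{\rm M}}
\def\fin{\triangleleft_{f.i.}}

\begin{document}
\title[Fibered classes and opposite orders]{Fibered classes, monic twisted Alexander polynomials and opposite orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Sikorav: on a closed $3$-manifold whose fundamental group is virtually residually torsion-free nilpotent, a nonzero real cohomology class is represented by a nonsingular closed one-form as soon as all its twisted Alexander polynomials are monic. The proof compares the inverses of one matrix in two rings of Mal'cev-Neumann series.
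\end{abstract}

\maketitle

\section{Introduction and the main theorem}

Let $G$ be the fundamental group of a closed connected $3$-manifold $M$, and fix a nonzero class $u\in H^1(M,\R)={\rm Hom}(G,\R)$. One calls $u$ {\it fibered} if it contains a closed $1$-form without zeros. The group $\Gamma:=G/\ker u$ is free Abelian, and its rank is the {\it rank} of $u$. This note is about the following problem.

\smallskip
\noindent{\bf Question.} {\it Can one tell from the finite covers of $M$ whether $u$ is fibered?}

\smallskip
For classes of rank one, \cite{Stallings 1962} relates fibering to the finite generation of $\ker u$. By \cite{Thurston 1986}, the fibered classes of all ranks fill the cones over certain open faces of a polyhedron, and \cite{Bieri-Neumann-Strebel 1987} describes these cones in terms of $G$ alone.

\smallskip
Finite covers enter through twisted Alexander polynomials. In rank one, \cite{Friedl-Vidussi 2013} shows that {\it a nonfibered class has a vanishing twisted Alexander polynomial}; the proof rests on deep separability theorems for $3$-manifold groups. From this, \cite{Liu-Suciu 2026} deduces that the nonfibered classes form the closure of a union of tropical varieties. Because of the closure, that statement does not directly provide a cover for a given class of higher rank. Such classes are treated in \cite{Sikorav 2023}, whose main theorem we reprove here.

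\smallskip
To state it, let $H$ be a normal subgroup of finite index in $G$, which we write $H\fin G$. Then $H_1(H;\Z[\Gamma])$ is a finitely generated module over the Noetherian unique factorization domain $\Z[\Gamma]$. The {\it twisted Alexander polynomial} $\Delta^H(G,u)\in\Z[\Gamma]$ is its order, that is, the greatest common divisor of its Fitting ideal ${\rm Fitt}_0$. It is defined up to a factor in $\pm\Gamma$. Since $u$ is injective on $\Gamma$, a nonzero element of $\Z[\Gamma]$ has exactly one term on which $u$ is smallest. The element is {\it $u$-monic} if this term has coefficient $\pm1$.

\smallskip
A group is {\it residually torsion-free nilpotent} (RTFN) if each nontrivial element survives in a torsion-free nilpotent quotient. It is VRTFN if it has an RTFN subgroup of finite index.

\begin{theorem}[\cite{Sikorav 2023}]\label{main}
Let $M$ be a closed connected $3$-manifold whose fundamental group $G$ is VRTFN, and let $u\in H^1(M,\R)$ be nonzero, of any rank. If $\Delta^H(G,u)$ is $u$-monic for all $H\fin G$, then $u$ is fibered.
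\end{theorem}

\subsection*{Comments} 1) The original statement also assumes that $\widetilde M$ is contractible, and a comment there explains how to remove this assumption. It plays no role below.

\smallskip
2) We quote the fibering criterion of Bieri, Neumann and Strebel (Theorem \ref{bns}), as the original proof does. Apart from it we need only textbook material: B.H. Neumann's lemma on well-ordered sets, and basic facts on nilpotent groups and commutative rings.

\smallskip
3) The algebraic result behind the theorem, Theorem \ref{detect}, is obtained for all square matrices over the Novikov ring. In \cite{Sikorav 2023}, Section 6, it is stated for matrices over $\Z[G]$, and this extension is left open.

\section{Outline of the proof and plan of the paper}

After the definitions of Section \ref{novikov}, Section \ref{three} extracts a square matrix from a Heegaard splitting and reduces Theorem \ref{main} to the following assertion.

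\smallskip
{\it For $G$ finitely generated and VRTFN, a square matrix over the Novikov ring $\Z[G]_u$ is invertible if it becomes so over $\Z[G/(H\cap\ker u)]_u$ for all $H\fin G$.}

\smallskip
The difficulty is to produce an inverse with finitely many terms at each level of $u$. Our method, in Section \ref{completions}, is to invert the matrix twice, in rings of series for two orders which are opposite on each level of $u$. The two inverses have the same image in many quotients, so they are equal. Each level of their support is then well-ordered in both directions, hence finite. This one lemma is applied in two situations:

\begin{itemize}
\item (Section \ref{nilpotent}) to pass from the groups $G/\langle z^k\rangle$ to $G$, for $z$ central, which settles the nilpotent case by induction;

\smallskip
\item (Section \ref{final}) to pass from the nilpotent quotients of an RTFN group to the group itself.
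\end{itemize}

The reduction to a square matrix, the division into these two steps, and the idea of specializing a central element at roots of unity all come from \cite{Sikorav 2023}. What is new is the comparison of the two inverses. It replaces the ring theory used there for nilpotent groups (Noetherianity, Ore fractions, noncommutative unique factorization, a division algorithm), and it also controls the support in the second step.

\smallskip
The division rings of Section \ref{final} are essentially those of \cite{Eizenbud-Lichtman 1987}, with orders adapted to $u$ as in \cite{Kielak 2020}. Expansions with respect to several orders at once are used for other purposes in \cite{Okun-Schreve 2024} and \cite{Fisher-Klinge 2024}. The model for our argument is the identity $R((t))\cap R((t^{-1}))=R[t^{\pm1}]$, familiar from \cite{Ranicki 1995}.

\begin{notations}
Except where $M$ is mentioned, $G$ is any finitely generated group and $u:G\to\R$ is any homomorphism. We put $K=\ker u$, and keep the letter $u$ for the maps induced on subgroups of $G$ and on quotients by subgroups of $K$. Matrices act on row vectors from the right, and ``invertible'' means invertible on both sides. Orders on groups are total and bi-invariant.
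\end{notations}

\section{Novikov rings and residually invertible matrices}\label{novikov}

\subsection{The fibering criterion}
The {\it Novikov ring} $\Z[G]_u$ consists of the formal sums $\sum_{g\in G}a_gg$, $a_g\in\Z$, which have finitely many nonzero terms in $\{u\le C\}$ for each $C\in\R$. The ring $\Q[G]_u$ is defined in the same way. By the geometric series, an element is a unit if its part of least $u$-value is $\pm g$ for some $g\in G$.

\begin{theorem}[\cite{Bieri-Neumann-Strebel 1987}, \cite{Sikorav 1987}]\label{bns}
Let $M$ be a closed connected $3$-manifold, $G=\pi_1(M)$ and $u\ne0$. If $H_1(G;\Z[G]_u)=0$, then $u$ is fibered.
\end{theorem}

Theorem E of the first reference identifies the fibered classes with the invariant $\Sigma^1(G)$; its provisos about fake manifolds are void by Perelman's work. The second reference expresses $\Sigma^1(G)$ by the vanishing of Novikov homology. Sign conventions are immaterial, as $u$ and $-u$ are fibered simultaneously.

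\subsection{Residual invertibility}
If $L\subset K$ is normal in $G$, there is a natural ring morphism $\Z[G]_u\to\Z[G/L]_u$. We call $A\in\M_n(\Z[G]_u)$ {\it residually invertible} if its image over $\Z[G/(H\cap K)]_u$ is invertible for all $H\fin G$. We say that $G$ has {\it property} (D) if, for all $u$ and $n$, every residually invertible matrix is invertible.

\begin{lemma}\label{heredity}\
\begin{enumerate}
\item If $A$ is residually invertible and $L\subset K$ is normal in $G$, the image of $A$ over $\Z[G/L]_u$ is residually invertible.
\item If a subgroup $G'$ of finite index in $G$ has property {\rm(D)}, so does $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $H/L\fin G/L$, the quotient of $G/L$ to be examined is $G/(H\cap K)$.

\smallskip
(2) Representatives of the $d$ right cosets of $G'$ form a basis of $\Z[G]_u$ as a left $\Z[G']_u$-module. Multiplication by $A$ on $(\Z[G]_u)^n$ is therefore given by a matrix $A'\in\M_{nd}(\Z[G']_u)$. Each of $A$, $A'$ is invertible exactly when this map is bijective. So it is enough to show that $A'$ is residually invertible when $A$ is.

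Given $H'\fin G'$, choose $H\fin G$ inside $H'$ and put $L=H\cap K$. The construction of $A'$ commutes with passing to $G/L$. Hence $A'$ is invertible over $\Z[G'/L]_u$, and therefore over $\Z[G'/(H'\cap K)]_u$.
\end{proof}

\section{Dimension three: reduction to a square matrix}\label{three}

Here $G=\pi_1(M)$, $u\ne0$ and $\Gamma=G/K$.

\subsection{The matrix of a Heegaard splitting}
Decompose $M$ into one $0$-handle, one $3$-handle, and $n+1$ handles of each of the indices $1$ and $2$, numbered from $0$ to $n$. For suitable lifts and orientations, the chain complex of $\widetilde M$ is
$$\Z[G]\xrightarrow{\ D_3\ }\Z[G]^{n+1}\xrightarrow{\ D_2\ }\Z[G]^{n+1}\xrightarrow{\ D_1\ }\Z[G],$$
where $D_1$ is the column $(x_i-1)$ and $D_3$ is a row $(1\pm y_i)$. The $x_i$ are the generators of $G$ given by the $1$-handles, and the $y_i$ are those given by the dual decomposition. Number the handles so that $u(x_0)\ne0$ and $u(y_0)\ne0$. Let $A\in\M_n(\Z[G])$ be $D_2$ without its row $0$ and its column $0$.

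\begin{lemma}\label{coker}
Let $\Z[G]\to R$ be a ring morphism sending $x_0-1$ and $1\pm y_0$ to units. Then $H_1(G;R)\approx R^n/R^nA$ as left $R$-modules.
\end{lemma}

\begin{proof}
We have $H_1(G;R)=\ker D_1/{\rm im}\,D_2$, computed in $R^{n+1}$. As $x_0-1$ is a unit, forgetting the coordinate $0$ maps $\ker D_1$ isomorphically onto $R^n$. As $1\pm y_0$ is a unit and $D_3D_2=0$, row $0$ of $D_2$ is a left linear combination of the other rows. So ${\rm im}\,D_2$ is mapped onto $R^nA$.
\end{proof}

\subsection{Use of the Alexander polynomials}

\begin{proposition}\label{monic}
If $H\fin G$ and $\Delta^H(G,u)$ is $u$-monic, then $A$ is invertible over $\Z[G/(H\cap K)]_u$.
\end{proposition}

\begin{proof}
Put $F=G/H$ and $P=\Z[\Gamma]$. The diagonal map $G\to\Gamma\times F$ gives a morphism $\Z[G]\to P[F]$, and Shapiro's lemma gives an isomorphism of $P$-modules $H_1(H;P)\approx H_1(G;P[F])$.

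Let $S\subset P$ be the multiplicative set of $u$-monic elements, and $R=(S^{-1}P)[F]$. If $u(g)\ne0$, both $1+g$ and $1-g$ are units in $R$, since they divide $1-g^{2|F|}$, whose image lies in $S$. By Lemma \ref{coker} and the exactness of localization,
$$S^{-1}H_1(H;P)\approx R^n/R^nA.$$
Now $R^n$ is free over $S^{-1}P$, so the order of the right hand side is the determinant of multiplication by $A$ on $R^n$. Fitting ideals and greatest common divisors are preserved by localization. Thus this determinant equals $\Delta^H(G,u)$ up to a unit of $S^{-1}P$, and is itself a unit. Consequently $A$ is invertible over $R$. The elements of $S$ are units of $\Z[\Gamma]_u$, so $A$ is also invertible over $\Z[\Gamma]_u[F]=\Z[\Gamma\times F]_u$.

Finally, the entries of $A$ are supported in the subgroup $E=G/(H\cap K)$ of $\Gamma\times F$. Deleting from $A^{-1}$ all the terms outside $E$ therefore leaves an inverse of $A$ over $\Z[E]_u$.
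\end{proof}

The remaining sections establish the following result.

\begin{theorem}\label{detect}
Every finitely generated VRTFN group has property {\rm(D)}.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
By Proposition \ref{monic}, $A$ is residually invertible. By Theorem \ref{detect}, it is invertible over $\Z[G]_u$. Lemma \ref{coker} then gives $H_1(G;\Z[G]_u)=0$, and $u$ is fibered by Theorem \ref{bns}.
\end{proof}

\section{Two Mal'cev-Neumann completions}\label{completions}

\subsection{Definitions}
Let $Q$ be a group with an order $\prec$ and a homomorphism $u:Q\to\R$. Define two new orders $<_+$ and $<_-$ on $Q$: first compare the values of $u$, and in case of equality use $\prec$ for $<_+$ and the reverse of $\prec$ for $<_-$.

Let $\Lambda=\bigoplus_{q\in Q}\Lambda(q)$ be a $Q$-graded ring. We consider formal sums $\lambda=\sum_q\lambda(q)$ with $\lambda(q)\in\Lambda(q)$, whose support is a subset of $Q$.

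\begin{itemize}
\item $\widehat\Lambda$ is the set of those whose support meets each $\{u\le C\}$ in a finite set.

\smallskip
\item $\Lambda^\pm$ is the set of those whose support is well-ordered by $<_\pm$ and meets, for each $C$, only finitely many levels $\{u=c\}$ with $c\le C$.
\end{itemize}

For example, if $Q=G/L$ with $L\subset K$, then $\Z[G]$ is graded by the cosets of $L$, and $\widehat{\Z[G]}=\Z[G]_u$. The same holds over $\Q$.

\smallskip
Recall Neumann's lemma (\cite{Neumann 1949}; \cite{Passman}, Chapter 13, Lemmas 2.9 and 2.10). If $\Sigma,\Sigma'$ are well-ordered subsets of an ordered group, then $\Sigma\Sigma'$ is well-ordered and each of its elements has finitely many factorizations in $\Sigma\times\Sigma'$. If moreover all elements of $\Sigma$ are $>1$, then $\bigcup_k\Sigma^k$ is well-ordered and each element lies in finitely many $\Sigma^k$.

Our condition on levels passes to $\Sigma\Sigma'$. In the second case it passes to $\bigcup_k\Sigma^k$, because $u\ge0$ on $\Sigma$ and its positive values there are bounded away from $0$. Hence $\Lambda^+$ and $\Lambda^-$ are rings, with $\widehat\Lambda$ as a common subring. A morphism of $Q$-graded rings extends termwise to all three completions.

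\begin{lemma}\label{series}\
\begin{enumerate}
\item If the lowest term $\lambda(q)$ of $\lambda\in\Lambda^\pm$ has an inverse in $\Lambda(q^{-1})$, then $\lambda$ is a unit of $\Lambda^\pm$.
\item $\Lambda^+\cap\Lambda^-=\widehat\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\lambda=\lambda(q)(1-\mu)$, where the support of $\mu$ is $>_\pm1$. Then $\sum_{k\ge0}\mu^k\in\Lambda^\pm$ is an inverse of $1-\mu$.

(2) On a level of $u$ the two orders are opposite, and a set which is well-ordered by an order and by its reverse is finite.
\end{proof}

\subsection{Comparison of the two inverses}
A {\it test family} on $\Lambda$ for a matrix $A\in\M_n(\widehat\Lambda)$ is a family of morphisms of $Q$-graded rings $\pi:\Lambda\to\Lambda'$, with variable target, such that the kernels have zero intersection and each $\pi(A)$ is invertible over $\widehat{\Lambda'}$. Note that a formal sum is determined by its images under these morphisms.

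\begin{lemma}\label{key}
Let $\Lambda_1,\Lambda_2,\dots$ be graded rings as above, where the grading group may depend on the index. Assume that, for each sign, $\Lambda_1^\pm\subset\Lambda_2^\pm\subset\cdots$ is a chain of subrings whose union $D^\pm$ is a division ring. If $A\in\M_n(\widehat\Lambda_1)$ has a test family on every $\Lambda_m$, then $A$ is invertible over some $\widehat\Lambda_m$.
\end{lemma}

\begin{proof}
Suppose that $vA=0$ with $v\in(D^\pm)^n$, and choose $m$ with $v\in(\Lambda_m^\pm)^n$. For each $\pi$ in the test family on $\Lambda_m$ we have $\pi(v)\pi(A)=0$, hence $\pi(v)=0$. So $v=0$. As $D^\pm$ is a division ring, $A$ has an inverse $B^\pm$ over it.

Now choose $m$ so that $B^+\in\M_n(\Lambda_m^+)$ and $B^-\in\M_n(\Lambda_m^-)$. Let $\pi:\Lambda_m\to\Lambda'$ belong to the test family. The inverse of $\pi(A)$ over $\widehat{\Lambda'}$ is also its unique inverse over $\Lambda'^+$ and over $\Lambda'^-$. Therefore
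$$\pi(B^+)=\pi(A)^{-1}=\pi(B^-).$$
It follows that $B^+=B^-$. By Lemma \ref{series} (2), this matrix has entries in $\widehat\Lambda_m$.
\end{proof}

\section{The case of nilpotent groups}\label{nilpotent}

We use the following standard facts (\cite{Robinson}, Sections 5.2 and 5.4; \cite{Passman}, Chapter 13, Lemma 1.6). A finitely generated nilpotent group is polycyclic and has a torsion-free subgroup of finite index. Its nontrivial normal subgroups meet the center nontrivially. If it is torsion-free, then it can be ordered, and its quotient by the center is torsion-free.

The next lemma is a variant of one in \cite{Sikorav 2023}, Section 9, where resultants are used.

\begin{lemma}\label{roots}
If $b\in\Q(z)$ satisfies $b(\zeta)\in\Z[\zeta]$ for all but finitely many roots of unity $\zeta$, then $b\in\Z[z^{\pm1}]$.
\end{lemma}

\begin{proof}
Write $b=a/c$ with $a,c$ coprime in the unique factorization domain $R=\Z[z^{\pm1}]$. Suppose that $c$ has a prime factor $c_0$. Then $(R/c_0R)[1/a]$ is a nonzero finitely generated commutative ring, so by the Nullstellensatz it maps onto a finite field. This gives a prime $p$ and $\alpha\in\overline\F_p^{\,*}$ with $c(\alpha)=0$ and $a(\alpha)\ne0$.

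Let $k$ be the order of $\alpha$. Modulo $p$, the cyclotomic polynomial $\Phi_{kp^j}$ is a positive power of $\Phi_k$, so it vanishes at $\alpha$. Hence, for $\zeta\in\C$ of order $kp^j$, there is a morphism $\Z[\zeta]\to\overline\F_p$ sending $\zeta$ to $\alpha$. For large $j$ the equality $a(\zeta)=b(\zeta)c(\zeta)$ holds in $\Z[\zeta]$, and this morphism gives $a(\alpha)=0$, a contradiction. So $c$ is a unit.
\end{proof}

\begin{proposition}\label{nil}
Every finitely generated nilpotent group $G$ has property {\rm(D)}.
\end{proposition}

\begin{proof}
We use induction on the Hirsch length. By Lemma \ref{heredity} (2) we may take $G$ torsion-free. Let $A\in\M_n(\Z[G]_u)$ be residually invertible. If $K=\{1\}$, then $A$ is invertible by the definition with $H=G$.

Otherwise, the intersection $Z$ of $K$ with the center is a nontrivial free Abelian group, and $G/Z$ is torsion-free. Let $z$ belong to a basis of $Z$. Then $Q=G/\langle z\rangle$ is torsion-free nilpotent, and we give it an order. For $k\ge1$ the group $G/\langle z^k\rangle$ has smaller Hirsch length than $G$. So, by Lemma \ref{heredity} (1) and induction,
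\begin{equation}\label{induction}
A\text{ is invertible over }\Z[G/\langle z^k\rangle]_u\text{ for all }k\ge1.
\end{equation}
Put $R=\Z[z^{\pm1}]$, a central subring of $\Z[G]$. Choosing a lift $\tilde q\in G$ of each $q\in Q$, we write the $Q$-grading as $\Z[G]=\bigoplus_qR\,\tilde q$.

\smallskip
1) {\it The division rings.} Enumerate the nonzero elements of $R$, let $f_m$ be the product of the first $m$ of them, and put
$$\Lambda_m=R[1/f_m]\otimes_R\Z[G]=\bigoplus_{q\in Q}R[1/f_m]\,\tilde q.$$
The rings $\Lambda_m^\pm$ increase with $m$. The lowest term of a nonzero element of $\Lambda_m^\pm$ is $c\,\tilde q$ with $c\ne0$, and $c$ is a unit of $R[1/f_l]$ for large $l$. By Lemma \ref{series} (1), $\bigcup_m\Lambda_m^\pm$ is a division ring.

\smallskip
2) {\it The test families.} For each root of unity $\zeta$ with $f_m(\zeta)\ne0$, the substitution $z=\zeta$ defines a graded morphism
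$$\pi_\zeta:\Lambda_m\to\C\otimes_R\Z[G]=\bigoplus_{q\in Q}\C\,\tilde q.$$
A nonzero rational function has finitely many zeros, so the kernels have zero intersection. If $\zeta^k=1$, the restriction of $\pi_\zeta$ to $\Z[G]$ factors through $\Z[G/\langle z^k\rangle]$. By \eqref{induction}, $\pi_\zeta(A)$ is invertible over the completion $\widehat{\ \ }$ of the target, and the coefficients of its inverse lie in $\Z[\zeta]$.

\smallskip
3) {\it Integrality.} By Lemma \ref{key}, $A$ has an inverse $B$ over some $\widehat\Lambda_m$. Let $\sum_qb_q\tilde q$ be an entry of $B$. Since $\pi_\zeta(B)=\pi_\zeta(A)^{-1}$, we have $b_q(\zeta)\in\Z[\zeta]$ for every root of unity $\zeta$ with $f_m(\zeta)\ne0$. Lemma \ref{roots} gives $b_q\in R$. Thus $B\in\M_n(\Z[G]_u)$.
\end{proof}

\section{Proof of Theorem \ref{detect}}\label{final}

By Lemma \ref{heredity} (2) we may assume that $G$ is RTFN. Let $A\in\M_n(\Z[G]_u)$ be residually invertible.

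Since $G$ is countable and $G/K$ is torsion-free Abelian, there are normal subgroups $K\supset L_1\supset L_2\supset\cdots$ of $G$, with trivial intersection, such that each $Q_m=G/L_m$ is torsion-free nilpotent. Any finite subset of $G$ injects into $Q_k$ for large $k$. By Lemma \ref{heredity} (1) and Proposition \ref{nil},
\begin{equation}\label{quotients}
A\text{ is invertible over }\Z[Q_k]_u\text{ for all }k\ge1.
\end{equation}
Order the groups $Q_m$ recursively: in $Q_{m+1}$, first compare the images in $Q_m$, and break ties by an arbitrary order of $Q_{m+1}$. The projections $Q_{m+1}\to Q_m$ are then nondecreasing for $\prec$, hence also for $<_+$ and $<_-$.

\smallskip
1) {\it The division rings.} Let $\Lambda_m$ be $\Q[G]$ graded by $Q_m$, so that $\widehat\Lambda_m=\Q[G]_u$. We view the elements of $\Lambda_m^\pm$ as sums $\sum_{g\in G}a_gg$ with finitely many terms in each coset of $L_m$, multiplied by convolution. A totally ordered set is well-ordered if it has a nondecreasing map with finite fibers to a well-ordered set. Hence $\Lambda_m^\pm$ is a subring of $\Lambda_{m+1}^\pm$.

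The lowest term of a nonzero $\lambda\in\Lambda_m^\pm$ is an element of $\Q[G]$. Choose $k\ge m$ such that its finite support in $G$ injects into $Q_k$. As $Q_k\to Q_m$ is nondecreasing, the lowest term of $\lambda$ in $\Lambda_k^\pm$ is then a single monomial $ag$ with $a\in\Q^*$. By Lemma \ref{series} (1), $\bigcup_m\Lambda_m^\pm$ is a division ring.

\smallskip
2) {\it The test families.} For $k\ge m$, grade $\Q[Q_k]$ by $Q_m$. The projections $\pi_k:\Lambda_m\to\Q[Q_k]$ are graded, and their kernels have zero intersection. By \eqref{quotients}, they form a test family for $A$.

\smallskip
3) {\it Integrality.} By Lemma \ref{key}, $A$ has an inverse $B$ over $\Q[G]_u$. Given $C\in\R$, choose $k$ such that the finite set ${\rm supp}(B)\cap\{u\le C\}$ injects into $Q_k$. The coefficients of $B$ on this set are then coefficients of $\pi_k(B)=\pi_k(A)^{-1}$, which are integers by \eqref{quotients}. Thus $B\in\M_n(\Z[G]_u)$. This completes the proof of Theorem \ref{detect}, and with it that of Theorem \ref{main}. \qed

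\begin{remark}
With a single order, the images of a series in the quotients would not control its support. Suppose that $x\in K$ has image $\succ1$ in $Q_1$, and that $g_j\in L_j\setminus\{1\}$ for all $j$. The series $\sum_{j\ge1}(g_j-1)x^j$ belongs to $\Lambda_1^+$, and its image under every $\pi_k$ is a finite sum. Yet it does not belong to $\Q[G]_u$. It is the second order that excludes such series.
\end{remark}

\end{document}
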